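\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\ccalE}{\check{\mathcal E}}
\newcommand{\cH}{\check H}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{On the eigenvalues of traces of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the eigenvalue distribution of the trace of a Dirichlet form with respect to a finite measure $\mu$ by an explicit integral over Green balls. No geometric assumption on the space or on the measure is made. In dimension two we obtain a necessary and sufficient condition for linear growth of the counting function, and a Weyl law in logarithmic mean with bounded remainder. For measures with local dimension $\alpha$ and a mild growth bound, the Weyl constant is $\frac1{2\pi}\int\alpha^{-1}\,d\mu$. We apply the results to Schr\"odinger operators in the plane, to the Steklov problem on Jordan domains and to self-similar measures.
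\end{abstract}

\textbf{MSC 2020:} 31C25, 35P20, 47A07, 47B10, 28A80.

\textbf{Keywords:} trace of forms, Dirichlet forms, Weyl law, Green function

\section{Introduction}

This paper is concerned with the spectrum of the trace of a Dirichlet form $\calE$ with respect to a measure $\mu$. For the Dirichlet integral this is the problem $-\Delta u=\lambda u\mu$, which contains the vibrating membrane, the Steklov problem and fractal drums. BelHadjAli, BenAmor, Seifert and Thabet \cite{BBST} construct traces in a general framework, compute them in a number of situations and give criteria for the compactness of their resolvents. For most measures the trace cannot be written down. We show that its eigenvalue counting function $N$ can nevertheless be estimated from both sides, and in the two-dimensional regime with the exact constant, in terms of $\mu$ and the Green function $G$ of $\calE$.

The formula is the following. Given a point $x$ and $\lambda>0$, choose the level $c$ such that $\int(G(x,y)-c)_+\,d\mu(y)=1/\lambda$, and let $U_\lambda(x)$ be the Green ball $\{G(x,\cdot)>c\}$. For a diffusion, this is the Green ball which the time-changed process started at $x$ leaves in mean time $1/\lambda$. We compare $N(\lambda)$ with
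\[
  W(\lambda)=\int\frac{d\mu(x)}{\mu(U_\lambda(x))},
\]
where points with $c\le0$ are left out. Two inequalities with numerical constants, valid for every Dirichlet form with a Green function, connect $N$ and $W$ (Theorem \ref{main}). They imply that $\sup\lambda^{-\beta}N(\lambda)$ and $\sup\lambda^{-\beta}W(\lambda)$ are comparable for every $\beta>1$. They also imply that
\[
  \sum_{\lambda_j\le\lambda}\frac1{\lambda_j}\sim\int_0^\lambda\frac{W(s)}{s^2}\,ds\qquad(\lambda\to\infty)
\]
as soon as one of the two sides is slowly varying (Theorem \ref{asymp}).

More is true if $G$ has a logarithmic singularity, as it does in dimension two. Then the comparison extends to $\beta=1$, which characterizes the measures with $N(\lambda)=O(\lambda)$, and for these measures the two sides above differ by a bounded amount (Theorem \ref{log}). For a planar measure with local dimension $\alpha(x)$ and a mild growth bound we find
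\begin{equation}\label{weyl}
  \sum_{\lambda_j\le\lambda}\frac1{\lambda_j}\sim\frac{\log\lambda}{2\pi}\int\frac{d\mu(x)}{\alpha(x)}.
\end{equation}
Thus the dimension of a planar fractal drum, which does not affect the order of growth of the eigenvalues, appears in the constant. The logarithmic mean cannot be dropped in general. For non-arithmetic self-similar measures with strong separation we remove it and get $N(\lambda)\sim\lambda/(2\pi\alpha)$.

The method rests on two properties of Dirichlet forms. The first is a maximal inequality of Hopf type, which bounds the operator obtained by truncating $G$ at a variable level. The second is the classical fact that the Green ball $\{G(x,\cdot)>c\}$ has capacity at most $1/c$. Both are combined with the positivity of the heat kernel of the trace. In the logarithmic case we add a decomposition of a random dyadic grid into chains of cubes of nearly constant mass.

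The problem has a long history. In $\R^d$, $d\ge3$, two-sided estimates by families of cubes are due to Fefferman and Phong \cite{Fef} and to Kerman and Sawyer \cite{KeS}; our balls $U_\lambda(x)$ are relatives of their critical cubes. Spectral dimensions of general measures are studied in \cite{KN}. For Markov generators, upper bounds under a Sobolev inequality are proved by heat kernel methods in \cite{LeS}. Estimates by disjointly supported test functions can be found in \cite{GNY} and, for graphs, in \cite{LOT}. In the plane, integrability of a potential does not imply $N(\lambda)=O(\lambda)$ \cite{BL}. Sufficient conditions were given in \cite{Sol,Sha,GN,KS}, and a necessary and sufficient one for radial potentials in \cite{LS}. To our knowledge, no explicit necessary and sufficient condition was available for general planar potentials or measures.

For self-similar and for Ahlfors regular planar measures the order $N(\lambda)\asymp\lambda$ is known from \cite{NS,Tri}. The constant has been computed for rectifiable measures by Rozenblum \cite{Roz}, for the Steklov problem on rough surfaces by Karpukhin, Lagac\'e and Polterovich \cite{KLP}, and for Liouville measures by Berestycki and Wong \cite{BW}. These authors prove asymptotics without averaging, so \eqref{weyl} does not contain their theorems. It shows that their constants are values of a single formula, which also covers measures that are neither rectifiable nor random.

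The text is arranged as follows. Section \ref{sec:main} contains the setting and the two basic inequalities. In Section \ref{sec:asymp} we draw the consequences for the asymptotics of eigenvalues. Section \ref{sec:log} treats logarithmic Green functions, and Section \ref{sec:examples} is devoted to examples.

\section{Eigenvalues of traces of Dirichlet forms}\label{sec:main}

Let $X$ be a locally compact separable metric space and $m$ a Radon measure with full support. Let $(\calE,\calD)$ be a transient regular Dirichlet form in $L^2(X,m)$; for recurrent forms see Remark \ref{recurrent}. We suppose that $\calE$ has a Green function, that is, a symmetric Borel function $G\colon X\times X\to[0,\infty]$ such that the potential of a measure $\nu$ of finite energy is $G\nu=\int G(\cdot,y)\,d\nu(y)$. Let $\mu$ be a measure of total mass $M\in(0,\infty)$ which charges no set of zero capacity. Functions are real-valued, and $(\cdot,\cdot)$ is the scalar product of $L^2(\mu)$.

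Let $\ccalE$ be the trace of $\calE$ in $L^2(\mu)$ and $\cH$ the associated operator. The form $\ccalE$ is a Dirichlet form, see \cite[Section 5]{BBST} or \cite[Section 6.2]{FOT}. We assume that, for some constant $C$,
\begin{equation}\label{H}
  \int u^2\,d\mu\le C\,\calE[u]\quad\text{for all quasi-continuous }u\in\calD. \tag{H}
\end{equation}
Since $\cH$ is injective, this is necessary for the spectrum to be discrete; see also Remark \ref{auto}. Then $K:=\cH^{-1}$ is bounded and has the kernel $G$, cf.\ \cite[Lemma 5.4]{BBST}. In particular $G\in L^1(\mu\otimes\mu)$. We write $P_t:=e^{-t\cH}$.

Let $\lambda_1\le\lambda_2\le\dots$ be the min-max values of $\cH$, and set
\begin{gather*}
  N(\lambda):=\#\{j:\lambda_j\le\lambda\},\qquad S(\lambda):=\sum_{\lambda_j\le\lambda}\frac1{\lambda_j},\\
  \theta(t):=\sum_je^{-t\lambda_j},\qquad Z(t):=\sum_j\frac{e^{-t\lambda_j}}{\lambda_j}=\int_t^\infty\theta(s)\,ds.
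\end{gather*}
Infinite values are allowed.

On the geometric side, for $\ell\ge0$ let $U(x,\ell):=\{y:G(x,y)>\ell\}$ and
\[
  w(x,\ell):=\int(G(x,y)-\ell)_+\,d\mu(y)=\int_\ell^\infty\mu(U(x,s))\,ds.
\]
This is finite for $\mu$-a.e.\ $x$. For $\tau,\lambda>0$ we define
\begin{gather*}
  c_\tau(x):=\inf\{\ell\ge0:w(x,\ell)\le\tau\},\qquad L(\tau):=\int c_\tau\,d\mu,\\
  W(\lambda):=\int_{\{c_{1/\lambda}>0\}}\frac{d\mu(x)}{\mu\bigl(U(x,c_{1/\lambda}(x))\bigr)}.
\end{gather*}
If $c_\tau(x)>0$, then $w(x,c_\tau(x))=\tau$. The function $W$ is nondecreasing, and the substitution $\sigma=w(x,\ell)$ gives
\begin{equation}\label{LW}
  L(\tau)=\int_\tau^\infty W(1/\sigma)\,d\sigma,\qquad\text{that is,}\qquad L(1/\lambda)=\int_0^\lambda\frac{W(s)}{s^2}\,ds.
\end{equation}
In particular, if $L$ is finite,
\begin{equation}\label{incr}
  L(\tau)-L(2\tau)\le\tau W(1/\tau)\le2\bigl(L(\tau/2)-L(\tau)\bigr).
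\end{equation}
These definitions and formulas make sense for any nonnegative kernel in $L^1(\mu\otimes\mu)$ in place of $G$.

The whole paper is based on the following result.

\begin{theo}\label{main}
Let $t,\tau>0$.

{\rm(a)} $\|K\|\le L(\tau)+4\tau$ and $N\bigl(1/(5\tau)\bigr)\le\tau^{-2}L(\tau)^2$.

{\rm(b)} $Z(t)\le L(\tau)+2\tau\,\theta(t)$.

{\rm(c)} If $t\le\tau/4$, then $L(\tau)\le\bigl(1+10\sqrt{t/\tau}\,\bigr)Z(t)$.
\end{theo}

The proof requires three lemmas and two preliminary observations.

First, let $0\le\varphi\in L^2(\mu)$, $g:=K\varphi$ and $\ell\ge0$. Then $g\wedge\ell\in\dom\ccalE$. From $P_tg\le g$ and $P_t\one\le1$ we get $P_t(g\wedge\ell)\le g\wedge\ell$, and therefore
\begin{equation}\label{super}
  \ccalE(g\wedge\ell,v)\ge0\quad\text{for all }0\le v\in\dom\ccalE.
\end{equation}

Second, fix an increasing sequence of finite Borel partitions of $X$ which generates the Borel sets. Let $\varphi_n^y$ be the indicator function of the cell of the $n$-th partition containing $y$, normalized to have integral $1$. The map $y\mapsto G(\cdot,y)$ is Bochner integrable with values in $L^1(\mu)$, and the maps $y\mapsto K\varphi_n^y$ are its conditional expectations. By martingale convergence,
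\begin{equation}\label{mart}
  K\varphi_n^y\to G(\cdot,y)\ \text{ in }L^1(\mu)\quad\text{for $\mu$-a.e.\ }y.
\end{equation}
Likewise $(v,\varphi_n^y)\to v(y)$ for a.e.\ $y$ if $v\in L^1(\mu)$.

\begin{lem}\label{hopf}
The operator $T$ with kernel $T(x,y):=(G(x,y)-c_\tau(x))_+$ has norm at most $2\tau$ in $L^2(\mu)$.
\end{lem}

\begin{proof}
Let $f\ge0$ be bounded and $a>0$. Let $v$ minimize $\ccalE[v]-2(f-a,v)$ over the closed convex cone of nonnegative elements of $\dom\ccalE$. Then
\begin{equation}\label{VI}
  (f-a,u)\le\ccalE(v,u)\quad\text{for all }0\le u\in\dom\ccalE,
\end{equation}
with equality if $u\le v$. For $\varepsilon>0$ and $s\in[0,1]$, the function $v-s(v\wedge\varepsilon)$ is a normal contraction of $v$. Differentiating its energy at $s=0$ shows that $\ccalE(v,v\wedge\varepsilon)\ge0$. Hence $(f-a,v\wedge\varepsilon)\ge0$. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ we obtain
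\[
  a\,\mu\{v>0\}\le\int f\,d\mu.
\]

Now apply \eqref{VI} to $u=g-g\wedge\ell$ with $g=K\varphi_n^x$. By \eqref{super},
\[
  \bigl(f-a,(g-\ell)_+\bigr)\le\ccalE(v,g)=(v,\varphi_n^x).
\]
By \eqref{mart}, for a.e.\ $x$ and all $\ell\ge0$,
\[
  \int(f(y)-a)\,(G(x,y)-\ell)_+\,d\mu(y)\le v(x).
\]
With $\ell=c_\tau(x)$ and $T\one\le\tau$ this gives $Tf\le a\tau+v$. Consequently $\mu\{Tf>a\tau\}\le a^{-1}\int f\,d\mu$.

Finally, $Tf\le a\tau/2+T(f-a/2)_+$, so that $\mu\{Tf>a\tau\}\le\frac2a\int(f-a/2)_+\,d\mu$. Multiplying by $2a$ and integrating over $a>0$ yields $\|Tf\|^2\le4\tau^2\|f\|^2$. As the kernel is nonnegative, the estimate extends to all $f\in L^2(\mu)$.
\end{proof}

\begin{lem}\label{cap}
For $\mu$-a.e.\ $y$, all $\ell>0$ and all Borel sets $F\subseteq U(y,\ell)$,
\begin{equation}\label{energy}
  (K\one_F,\one_F)\ge\ell\,\mu(F)^2.
\end{equation}
\end{lem}

\begin{proof}
Let $g:=K\varphi_n^y$ and $u:=g\wedge\ell$. By \eqref{super}, applied to $v=g-u$, we have $\ccalE[u]\le\ccalE(g,u)=(\varphi_n^y,u)\le\ell$. Hence
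\[
  (\one_F,u)=\ccalE(K\one_F,u)\le\ell^{1/2}(K\one_F,\one_F)^{1/2}.
\]
By \eqref{mart}, the left-hand side tends to $\ell\mu(F)$ as $n\to\infty$.
\end{proof}

\begin{lem}\label{diag}
Let $Z(t)<\infty$. There is a function $k\ge0$ with $\int k\,d\mu=Z(t)$ and the following properties.

{\rm(a)} $G(x,y)\le q(x,y)+\sqrt{k(x)k(y)}$ a.e., where $q\ge0$ and $\int q(x,y)\,d\mu(y)\le t$ for a.e.\ $x$.

{\rm(b)} If \eqref{energy} holds for some $\ell$ and all Borel subsets $F$ of a Borel set $F_0$, then
\[
  \int_{F_0}(\ell-k)_+\,d\mu\le t.
\]
\end{lem}

\begin{proof}
The spectrum of $\cH$ is discrete. Let $(e_j)$ be an orthonormal basis of eigenfunctions and put $k:=\sum_j\lambda_j^{-1}e^{-t\lambda_j}e_j^2$. By the Cauchy--Schwarz inequality, the kernel of $KP_t$ is at most $\sqrt{k(x)k(y)}$. The operator $K-KP_t=\int_0^tP_s\,ds$ preserves positivity and maps $\one$ to a function bounded by $t$. Taking for $q$ its kernel proves (a).

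For (b) let $F:=F_0\cap\{k<\ell\}$. By \eqref{energy} and (a),
\[
  \ell\mu(F)^2\le t\mu(F)+\Bigl(\int_F\sqrt k\,d\mu\Bigr)^2\le\mu(F)\Bigl(t+\int_Fk\,d\mu\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $c:=c_\tau$.

(a) Let $K_1$ have the kernel $\min\{G(x,y),c(x),c(y)\}$. This kernel is at most $\sqrt{c(x)c(y)}$, so the Hilbert--Schmidt norm of $K_1$ is at most $L(\tau)$. The kernel of $K-K_1$ lies between $0$ and $T(x,y)+T(y,x)$, so $\|K-K_1\|\le4\tau$ by Lemma \ref{hopf}. This gives the bound for $\|K\|$. Moreover, by the min-max principle, $K_1$ has at least $N(1/(5\tau))$ eigenvalues which are $\ge\tau$, and the second bound follows.

(b) We may assume $\theta(t)<\infty$. Then $P_t$ has the nonnegative kernel $p_t(x,y)=\sum_je^{-t\lambda_j}e_j(x)e_j(y)$, and $\int p_t(x,y)\,d\mu(y)\le1$. Since $G(x,y)\le c(x)+T(x,y)$,
\[
  Z(t)=\iint G\,p_t\,d\mu\,d\mu\le L(\tau)+\sum_je^{-t\lambda_j}(Te_j,e_j)\le L(\tau)+2\tau\theta(t).
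\]
Termwise integration is allowed because $0\le T(x,y)\le G(x,y)$ and $(K|e_j|,|e_j|)\le\|K\|$.

(c) We may assume $Z(t)<\infty$. Let $k$ be as in Lemma \ref{diag}, and put $\varepsilon:=\sqrt{t/\tau}\le1/2$ and $b:=(1+\varepsilon)^2$. Where $c(x)>0$, let $\hat c(x)$ be the largest power $b^i$, $i\in\Z$, not exceeding $c(x)$; elsewhere put $\hat c(x):=0$. Then
\begin{equation}\label{round}
  L(\tau)\le b\Bigl(Z(t)+\int(\hat c-k)_+\,d\mu\Bigr).
\end{equation}

Consider a point $x$ with $k(x)<\hat c(x)=b^i$. Then $w(x,c(x))=\tau$, so for a.e.\ such $x$ Lemma \ref{diag}(a) gives
\[
  \tau-t\le\int_{U(x,c(x))}\bigl(\sqrt{k(x)k(y)}-c(x)\bigr)_+\,d\mu(y).
\]
The integrand vanishes unless $k(y)>c(x)$. Hence
\[
  \tau-t\le\int_{U(x,b^i)\cap\{k>b^i\}}\sqrt{b^{i+1}k(y)}\,d\mu(y).
\]
We multiply by $b^i-k(x)$, integrate over $x$ and use the symmetry of $G$:
\[
  (\tau-t)\int(\hat c-k)_+\,d\mu\le\int\sum_{i:\,b^i<k(y)}\sqrt{b^{i+1}k(y)}\int_{U(y,b^i)}(b^i-k(x))_+\,d\mu(x)\,d\mu(y).
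\]
By Lemmas \ref{cap} and \ref{diag}(b), the inner integral is at most $t$. Summing the geometric series we obtain
\[
  \int(\hat c-k)_+\,d\mu\le\frac t{\tau-t}\cdot\frac b{\sqrt b-1}\,Z(t)\le3\varepsilon Z(t).
\]
Since $(1+\varepsilon)^2(1+3\varepsilon)\le1+10\varepsilon$, the claim follows from \eqref{round}.
\end{proof}

\begin{rk}\label{auto}
The function $L$ can be defined for any finite measure $\mu$. If $L(\tau)<\infty$ for one $\tau$, then $\mu$ charges no set of zero capacity and \eqref{H} holds. Indeed, $G\mu\le\tau+Mc_\tau<\infty$ $\mu$-a.e. The restriction of $\mu$ to $\{G\mu\le n\}$ has finite energy and satisfies \eqref{H} by Schur's test. Restricting the measure decreases $L$, so by Theorem \ref{main}(a) the constant in \eqref{H} is at most $L(\tau)+4\tau$. Now let $n\to\infty$.
\end{rk}

\begin{rk}\label{recurrent}
If $\calE$ is recurrent, our results apply to $\calE_1=\calE+\|\cdot\|_{L^2(m)}^2$. Suppose that $\calD$ embeds compactly into $L^2(m)$, and let $N_0$ and $N_1$ be the counting functions of the traces of $\calE$ and $\calE_1$. For every $\varepsilon>0$ we have $\calE_1\le(1+\varepsilon)\calE$ on a subspace of finite codimension $n_\varepsilon$. By the min-max principle,
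\[
  N_1(\lambda)\le N_0(\lambda)\le n_\varepsilon+N_1((1+\varepsilon)\lambda).
\]
So orders of growth and the leading terms computed below are the same for both traces, zero eigenvalues being omitted from $S$.
\end{rk}

\section{Asymptotics of eigenvalues}\label{sec:asymp}

We call a finite function $f$ on $(0,\infty)$ \emph{doubling} if $f(t/2)\le Df(t)$ for some $D$ and all small $t$. We call it \emph{slowly varying} at $0$ if $f(bt)/f(t)\to1$ as $t\downarrow0$ for every $b>0$, and similarly at $\infty$.

\begin{theo}\label{asymp}
{\rm(a)} Let $\beta>1$. The three quantities
\[
  \sup_{\lambda>0}\lambda^{-\beta}N(\lambda),\qquad\sup_{\lambda>0}\lambda^{-\beta}W(\lambda),\qquad\sup_{\tau>0}\tau^{\beta-1}L(\tau)
\]
are comparable, with constants depending only on $\beta$.

{\rm(b)} If $Z$ or $L$ is doubling, then $Z(t)\asymp L(t)$ as $t\downarrow0$.

{\rm(c)} If $S$ is slowly varying at $\infty$ or $L$ is slowly varying at $0$, then
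\[
  S(\lambda)\sim L(1/\lambda)=\int_0^\lambda\frac{W(s)}{s^2}\,ds\qquad(\lambda\to\infty).
\]
\end{theo}

To prove this we first remove the heat trace from Theorem \ref{main}(b).

\begin{lem}\label{iter}
{\rm(a)} If $Z$ is finite, then for all $\varepsilon,t>0$
\[
  Z(t)\le L(\varepsilon t)+4\varepsilon\bigl(Z(t/2)-Z(t)\bigr).
\]

{\rm(b)} Let $L(\tau)=O(\tau^{-p})$ as $\tau\downarrow0$, where $p>0$. Then $Z$ is finite, $Z(t)=O(t^{-2p-2})$ as $t\downarrow0$, and for $0<\varepsilon<2^{-2p-4}$
\[
  Z(t)\le\sum_{j\ge0}(4\varepsilon)^jL(\varepsilon2^{-j}t).
\]
\end{lem}

\begin{proof}
Since $\theta$ is decreasing,
\begin{equation}\label{thetaZ}
  t\,\theta(t)\le2\bigl(Z(t/2)-Z(t)\bigr).
\end{equation}
So (a) is Theorem \ref{main}(b) with $\tau=\varepsilon t$. In (b), Theorem \ref{main}(a) gives $N(\lambda)=O(\lambda^{2p+2})$, whence $Z(t)\le\theta(t)/\lambda_1=O(t^{-2p-2})$. Now iterate (a) and note that $(4\varepsilon)^jZ(2^{-j}t)\to0$.
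\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
(a) The last two quantities are comparable by \eqref{LW} and \eqref{incr}. If $N(\lambda)\le A\lambda^\beta$ for all $\lambda$, then $\theta(t)\le\Gamma(\beta+1)At^{-\beta}$. Thus $L(\tau)\le6Z(\tau/4)\le C_\beta A\tau^{1-\beta}$ by Theorem \ref{main}(c). Conversely, let $L(\tau)\le B\tau^{1-\beta}$ for all $\tau$. Lemma \ref{iter}(b) gives $Z(t)\le C_\beta Bt^{1-\beta}$, and it remains to use $N(\lambda)\le e\lambda Z(1/\lambda)$.

(b) If $L$ is doubling, Lemma \ref{iter}(b) with small $\varepsilon$ gives $Z(t)\le CL(t)$ for small $t$, while $L(t)\le CL(4t)\le6CZ(t)$. If $Z$ is doubling with constant $D$, Lemma \ref{iter}(a) with $\varepsilon=1/(8D)$ gives $Z(t)\le2L(\varepsilon t)$. Hence $Z(\varepsilon t)\le CL(\varepsilon t)$, while $L(t)\le6Z(t/4)\le CZ(t)$.

(c) The function $Z$ is the Laplace--Stieltjes transform of $S$. By Karamata's theorem \cite[Theorem 1.7.1]{BGT}, $S$ is slowly varying if and only if $Z$ is, and then $S(\lambda)\sim Z(1/\lambda)$. So it suffices to show $Z(t)\sim L(t)$ as $t\downarrow0$.

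Let $L$ be slowly varying. Then $L(t/2)\le2L(t)$ for small $t$, so Lemma \ref{iter}(b) applies with $p=1$. Dominated convergence gives $\limsup Z(t)/L(t)\le(1-4\varepsilon)^{-1}$ for all small $\varepsilon$. On the other hand, $L(t)\sim L(t/\delta)\le(1+10\sqrt\delta)Z(t)$ for every $\delta\le1/4$.

Let $Z$ be slowly varying. Then $t\theta(t)=o(Z(t))$ by \eqref{thetaZ}, so $Z(t)\le(1+o(1))L(t)$ by Theorem \ref{main}(b). Finally, $L(t)\le(1+10\sqrt\delta)Z(\delta t)$ and $Z(\delta t)\sim Z(t)$.
\end{proof}

If the mass of the Green balls decays exponentially in the level, the integral can be evaluated.

\begin{theo}\label{dim}
Suppose that the limit
\[
  \gamma(x):=-\lim_{\ell\to\infty}\frac1\ell\log\mu(U(x,\ell))
\]
exists and is finite for $\mu$-a.e.\ $x$. Suppose also that there are $a>0$ and $0\le h\in L^1(\mu)$ such that $\mu(U(x,\ell))\le e^{h(x)-a\ell}$ for a.e.\ $x$ and all $\ell\ge0$. Then
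\[
  \sum_{\lambda_j\le\lambda}\frac1{\lambda_j}\sim\log\lambda\int\frac{d\mu(x)}{\gamma(x)}\qquad(\lambda\to\infty).
\]
In particular, if $N(\lambda)/\lambda$ converges, then its limit is $\int\gamma^{-1}\,d\mu$.
\end{theo}

\begin{proof}
We have $\gamma\ge a$ and $w(x,\ell)=\exp(-(\gamma(x)+o(1))\ell)$ as $\ell\to\infty$. Hence $c_\tau(x)/\log(1/\tau)\to1/\gamma(x)$ as $\tau\downarrow0$. Moreover $w(x,\ell)\le a^{-1}e^{h(x)-a\ell}$, so that $a\,c_\tau(x)\le h(x)+\log_+(1/(a\tau))$. By dominated convergence, $L(\tau)\sim\log(1/\tau)\int\gamma^{-1}\,d\mu$. Now apply Theorem \ref{asymp}(c). The last assertion follows from
\begin{equation}\label{SN}
  S(\lambda)=\frac{N(\lambda)}\lambda+\int_0^\lambda\frac{N(s)}{s^2}\,ds.
\end{equation}
\end{proof}

By Remark \ref{auto}, the growth bound in Theorem \ref{dim} already implies \eqref{H}.

\section{The special situation of logarithmic Green functions}\label{sec:log}

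In this section $\supp\mu$ is a subset of $\R^d$, and there are $\kappa,C_0>0$ with
\begin{equation}\label{LOG}
  \Bigl|G(x,y)-\kappa\log\frac1{|x-y|}\Bigr|\le C_0\quad\text{for all distinct }x,y\in\supp\mu.
\end{equation}
We understand $G=\infty$ on the diagonal, so that $\mu$ has no atoms. The letter $C$ denotes constants depending only on $d$, $\kappa$ and $C_0$.

\begin{theo}\label{log}
The following assertions are equivalent.

{\rm(i)} $A:=M+\sup_{\lambda>0}N(\lambda)/\lambda<\infty$.

{\rm(ii)} $L$ is finite and $B:=M+\sup_{\lambda>0}W(\lambda)/\lambda<\infty$.

\noindent If they hold, then $C^{-1}B\le A\le CB$, and for all $\lambda>0$
\[
  \bigl|S(\lambda)-L(1/\lambda)\bigr|\le CB,\qquad\Bigl|\int_0^\lambda\frac{N(s)-W(s)}{s^2}\,ds\Bigr|\le CB.
\]
\end{theo}

For the proof we need a version of Theorem \ref{main}(c) with an additive error. We obtain it with the standard device of a randomly shifted dyadic grid. Let $\omega$ be uniformly distributed in $[0,1)^d$. The \emph{cubes of generation} $j\ge1$ are the sets $\omega+2^{-j}(z+[0,1)^d)$, $z\in\Z^d$. With $\ell_0:=\kappa\log2$ we put
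\[
  G^\omega(x,y):=\ell_0\cdot\#\{j\ge1:x\text{ and }y\text{ lie in the same cube of generation }j\}.
\]
By \eqref{LOG}, $G^\omega\le G+C$ on $\supp\mu\times\supp\mu$. Let $w^\omega$, $c^\omega_\tau$, $L^\omega$ and $W^\omega$ be formed with the kernel $G^\omega$, and let $\bar L:=\E L^\omega$.

\begin{lem}\label{grid}
For all $\tau>0$ we have $\bar L(\tau)-CM\le L(\tau)\le\bar L(\tau/2)+CM$.
\end{lem}

\begin{proof}
From $G^\omega\le G+C$ we get $c^\omega_\tau\le c_\tau+C$, which is the first inequality.

Two points $x,y$ lie in different cubes of generation $j$ with probability at most $d2^j|x-y|$. If $0\le u<G(x,y)$, we apply this with $j=\lceil(G(x,y)-u)/\ell_0\rceil$ and find
\[
  \PP\bigl(G(x,y)-G^\omega(x,y)>u\bigr)\le Ce^{-u/\kappa}.
\]
For $u\ge G(x,y)$ the event is empty. Now fix $x$ and $0<u<c_\tau(x)$. Then $w^\omega(x,c_\tau(x)-u)\ge\tau-\xi$, where
\[
  \xi:=\int_{\{G(x,\cdot)-G^\omega(x,\cdot)>u\}}(G(x,y)-c_\tau(x))_+\,d\mu(y),\qquad\E\xi\le C\tau e^{-u/\kappa}.
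\]
Therefore $\PP\bigl(c^\omega_{\tau/2}(x)<c_\tau(x)-u\bigr)\le\PP(\xi\ge\tau/2)\le Ce^{-u/\kappa}$. Integrating over $u$ and $x$ gives the second inequality.
\end{proof}

\begin{lem}\label{chain}
Let $L$ be finite and put $D(\rho):=\sup_{\sigma\ge\rho}\bigl(\bar L(\sigma/2)-\bar L(\sigma)\bigr)$. Then, for $t>0$ and $0<\rho\le\tau$,
\[
  \bar L(\tau)\le Z(t)+CM+\Bigl(8\,\frac\rho\tau+82\sqrt{\frac t\rho}\,\Bigr)D(\rho).
\]
\end{lem}

\begin{proof}
We may assume $Z(t)<\infty$. Fix $\omega$ and write $n(\sigma):=W^\omega(1/\sigma)$. The set $Q(x,\ell):=\{G^\omega(x,\cdot)>\ell\}$ is the cube of generation $\lfloor\ell/\ell_0\rfloor+1$ containing $x$. For $\mu$-almost all pairs of its points we have $G\ge\ell-C$. Let $k$ be as in Lemma \ref{diag} and put $k':=k+C$. Then Lemma \ref{diag}(b) gives
\begin{equation}\label{cube}
  \int_{Q(x,\ell)}(\ell-k')_+\,d\mu\le t\quad\text{for all }x\text{ and }\ell\ge0.
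\end{equation}
Since $L^\omega(\tau)\le Z(t)+CM+\int(c^\omega_\tau-k')_+\,d\mu$, it remains to estimate the last integral.

(i) \emph{Chains.} We say that a cube is of class $i\in\Z$ if its mass lies in $[2^i,2^{i+1})$. A cube of class $i$ has at most one child of class $i$. So the cubes of positive mass are partitioned into \emph{chains}, that is, maximal nested sequences of cubes of consecutive generations and of the same class. Chains are finite because $\mu$ has no atoms.

Let $\Gamma$ be a chain of class $i$, consisting of cubes of generations $j_1,\dots,j_2$. Let $Q_\Gamma$ be its largest cube, and put
\[
  m_\Gamma:=2^i,\qquad a_\Gamma:=\ell_0(j_1-1),\qquad I_\Gamma:=[a_\Gamma,\ell_0j_2),\qquad\sigma_\Gamma:=m_\Gamma|I_\Gamma|.
\]
For $x\in Q_\Gamma$ let $I_\Gamma(x)\subseteq I_\Gamma$ be the interval of levels $\ell$ with $Q(x,\ell)\in\Gamma$. Then
\[
  \int(c^\omega_\tau-k')_+\,d\mu=\sum_\Gamma R_\Gamma,\qquad R_\Gamma:=\int_{Q_\Gamma}\bigl|\{\ell\in I_\Gamma(x):k'(x)<\ell<c^\omega_\tau(x)\}\bigr|\,d\mu(x).
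\]

(ii) \emph{Counting chains.} Let $F_\Gamma(\sigma):=\{x\in Q_\Gamma:c^\omega_\sigma(x)>a_\Gamma\}$. For fixed $x$, the chains with $x\in F_\Gamma(\sigma)$ have distinct classes, and each of them satisfies $2m_\Gamma>\mu(Q(x,c^\omega_\sigma(x)))$. Summing a geometric series and integrating over $x$ we obtain
\begin{equation}\label{count}
  \sum_\Gamma\frac{\mu(F_\Gamma(\sigma))}{m_\Gamma}\le4n(\sigma).
\end{equation}
Every $x$ in the smallest cube of $\Gamma$ satisfies $w^\omega(x,a_\Gamma)\ge\sigma_\Gamma$. Hence $\mu(F_\Gamma(\sigma))\ge m_\Gamma$ if $\sigma_\Gamma>\sigma$, and \eqref{count} yields
\begin{equation}\label{count2}
  \#\{\Gamma:\sigma_\Gamma>\sigma\}\le4n(\sigma).
\end{equation}

(iii) \emph{Two bounds for $R_\Gamma$.} Clearly $R_\Gamma\le|I_\Gamma|\,\mu(F_\Gamma(\tau))$. By \eqref{count},
\[
  \sum_{\sigma_\Gamma\le\rho}R_\Gamma\le4\rho\,n(\tau).
\]
Next, let $\delta(x)$ be the length of the interval $I_\Gamma(x)\cap(k'(x),\infty)$. By Fubini's theorem and \eqref{cube},
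\[
  \frac12\int_{Q_\Gamma}\delta^2\,d\mu\le\int_{Q_\Gamma}\int_{I_\Gamma(x)}(\ell-k'(x))_+\,d\ell\,d\mu(x)\le t\,|I_\Gamma|.
\]
As $\mu(Q_\Gamma)<2m_\Gamma$, the Cauchy--Schwarz inequality gives $R_\Gamma\le2\sqrt{t\sigma_\Gamma}$. We group the chains according to $2^j\rho<\sigma_\Gamma\le2^{j+1}\rho$ and use \eqref{count2}:
\[
  \sum_{\sigma_\Gamma>\rho}R_\Gamma\le12\sum_{j\ge0}\sqrt{t2^j\rho}\;n(2^j\rho).
\]

Finally we take expectations. By \eqref{incr}, $\E n(\sigma)\le2D(\rho)/\sigma$ for $\sigma\ge\rho$. Since $24\sum_{j\ge0}2^{-j/2}<82$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
Assume (ii). By \eqref{incr}, $L(\tau)-L(2\tau)\le B$ for all $\tau$. Hence $L(\tau)=O(\log(1/\tau))$ as $\tau\downarrow0$. By Lemma \ref{iter}(b) with $p=1/2$, $Z$ is finite and $Z(t)=O(t^{-3})$. Lemma \ref{grid} gives $D(\rho)\le CB$ for all $\rho$. Let $f:=Z-L$. Lemma \ref{chain} with $\rho=\tau=t$ and Lemma \ref{grid} show that
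\[
  L(t)\le L(2t)+B\le\bar L(t)+CB\le Z(t)+CB,
\]
so $f\ge-CB$. Lemma \ref{iter}(a) with $\varepsilon=1/64$ now gives
\[
  f(t)\le6B+\tfrac1{16}\bigl(f(t/2)-f(t)+B\bigr)\le CB+\tfrac1{16}f(t/2).
\]
We iterate this inequality. Since $f(t)=O(t^{-3})$, we obtain $f\le CB$. Thus $|Z-L|\le CB$, and \eqref{thetaZ} yields $t\theta(t)\le CB$. Consequently $N(\lambda)\le e\,\theta(1/\lambda)\le CB\lambda$, that is, $A\le CB$. Moreover,
\[
  |S(\lambda)-Z(1/\lambda)|\le\sum_{\lambda_j\le\lambda}\frac{1-e^{-\lambda_j/\lambda}}{\lambda_j}+\sum_{\lambda_j>\lambda}\frac{e^{-\lambda_j/\lambda}}{\lambda_j}\le\frac{N(\lambda)+\theta(1/\lambda)}\lambda\le CB.
\]
Together with \eqref{LW} and \eqref{SN} this proves the two remainder estimates.

Assume (i). Then $\theta(t)\le A/t$, so $Z$ is finite and $Z(t)-Z(bt)\le A\log b$ for $b>1$. By Theorem \ref{main}(c) and Lemma \ref{grid}, $L$ and $D$ are finite and $D(\tau)=O(\log(1/\tau))$ as $\tau\downarrow0$. Lemma \ref{grid} and Theorem \ref{main}(b) give
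\[
  \bar L(\tau)\ge L(2\tau)-CM\ge Z(\tau)-CA.
\]
Let $\delta:=1/200$. Lemma \ref{chain}, with $\tau/2$ in place of $\tau$, $\rho=\delta\tau$ and $t=\delta^3\tau$, gives
\[
  \bar L(\tau/2)\le Z(\delta^3\tau)+CM+98\,\delta\,D(\delta\tau).
\]
Subtracting and taking suprema we find $D(\tau)\le CA+\frac12D(\delta\tau)$. Since $D(\delta^j\tau)=O(j)$, iteration yields $D\le CA$. By \eqref{incr} and Lemma \ref{grid},
\[
  \tau W(1/\tau)\le2\bigl(\bar L(\tau/4)-\bar L(\tau)\bigr)+CM\le CA.
\]
Hence (ii) holds and $B\le CA$.
\end{proof}

\begin{rk}\label{eucl}
{\rm(a)} Theorem \ref{log} can be stated in terms of Euclidean balls $B(x,r)$. Define $r_\lambda(x)$ by
\[
  \kappa\int_0^{r_\lambda(x)}\mu(B(x,s))\,\frac{ds}s=\frac1\lambda,
\]
with $r_\lambda(x):=0$ if the integral diverges. If $r=e^{-\ell/\kappa}$, then
\[
  \kappa\int_0^r\mu(B(x,s))\,\frac{ds}s=\int\Bigl(\kappa\log\frac1{|x-y|}-\ell\Bigr)_+d\mu(y).
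\]
So \eqref{LOG} implies $|c_{1/\lambda}-\kappa\log_+(1/r_\lambda)|\le C_0$. In view of \eqref{incr}, we may therefore replace $L(1/\lambda)$ and $W(\lambda)$ in Theorem \ref{log} by
\[
  \kappa\int\log_+\frac1{r_\lambda}\,d\mu\qquad\text{and}\qquad\int_{\{r_\lambda<1\}}\frac{d\mu(x)}{\mu(B(x,r_\lambda(x)))}.
\]

{\rm(b)} Suppose that
\begin{equation}\label{decay}
  \int_0^r\mu(B(x,s))\,\frac{ds}s\le C_1\,\mu(B(x,r))\quad\text{for all }x\in\supp\mu,\ r\le1.
\end{equation}
Then the potential of $\mu$ is bounded on $\supp\mu$, and $\mu(B(x,r_\lambda(x)))\ge(\kappa C_1\lambda)^{-1}$ whenever $r_\lambda(x)<1$. So (ii) holds, and $B\le C(1+C_1)M$. In particular, if $\mu$ is Ahlfors regular of dimension $\alpha>0$, then $r_\lambda\asymp\lambda^{-1/\alpha}$ and
\[
  \sum_{\lambda_j\le\lambda}\frac1{\lambda_j}=\frac{\kappa M}\alpha\log\lambda+O(1)\qquad(\lambda\to\infty).
\]
\end{rk}

\section{Examples}\label{sec:examples}

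We now specialize the results to several classical eigenvalue problems.

\begin{exa}\label{plane}
Let $\Omega\subseteq\R^2$ be a bounded domain and $\calE$ the Dirichlet integral on $H_0^1(\Omega)$. Let $\mu$ be a finite measure on $\Omega$ whose local dimension
\[
  \alpha(x):=\lim_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}
\]
exists $\mu$-a.e.; it is then at most $2$ a.e. Assume that
\begin{equation}\label{frost}
  \mu(B(x,r))\le e^{h(x)}r^a\quad\text{for a.e.\ $x$ and all }r>0,
\end{equation}
with some $a>0$ and $0\le h\in L^1(\mu)$. We have $G(x,y)\le\frac1{2\pi}\log(\diam\Omega/|x-y|)$, and $G(x,y)+\frac1{2\pi}\log|x-y|$ is bounded for $y$ near $x$. So Theorem \ref{dim} applies with $\gamma=2\pi\alpha$, and \eqref{weyl} follows.

For $\alpha=2$ we obtain Weyl's constant $M/(4\pi)$, which is thus the smallest possible value. For arc length on a curve we obtain $M/(2\pi)$.

The restriction of the Liouville measure with parameter $\vartheta\in(0,2)$ to a compact subset of $\Omega$ almost surely has local dimension $2-\vartheta^2/2$ and satisfies \eqref{frost} with constant $h$; see \cite{RV,GRV}. So \eqref{weyl} holds almost surely, with the constant $M/\bigl(2\pi(2-\vartheta^2/2)\bigr)$. This agrees with the constant in \cite{BW}, where the generator is normalized with $\frac12\Delta$.
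\end{exa}

\begin{exa}
Let $\mu$ be a finite measure on $\R^2$ which charges no polar set. By stereographic projection we regard it as a measure on $S^2\subseteq\R^3$; the Dirichlet integral $\calE$ is invariant under this map. By the Birman--Schwinger principle, the number $N_-(\lambda)$ of negative eigenvalues of $-\Delta-\lambda\mu$ in $\R^2$ is the number of eigenvalues of the trace of $\calE$ below $\lambda$. The Green function of $\calE_1$ on $S^2$ satisfies \eqref{LOG} with $\kappa=1/(2\pi)$. By Theorem \ref{log} and Remarks \ref{auto}, \ref{recurrent} and \ref{eucl}, we have $N_-(\lambda)=O(\lambda)$ as $\lambda\to\infty$ if and only if
\begin{equation}\label{crit}
  \int\log_+\frac1{r_1}\,d\mu<\infty\qquad\text{and}\qquad\sup_{\lambda>0}\frac1\lambda\int_{\{r_\lambda<1\}}\frac{d\mu(x)}{\mu(B(x,r_\lambda(x)))}<\infty.
\end{equation}
Here balls are taken in the chordal metric. In particular, \eqref{crit} characterizes the potentials $0\le V\in L^1(\R^2)$ for which $-\Delta-\lambda V$ has $O(\lambda)$ negative eigenvalues.
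\end{exa}

\begin{exa}
Let $\Omega$ be a Jordan domain and $\mu$ a finite measure on $\partial\Omega$. Let $\nu$ be the pull-back of $\mu$ to the unit circle under a Riemann map, and assume that $\nu$ charges no polar set. By conformal invariance, the Steklov eigenvalues $\sigma_j$ of $(\Omega,\mu)$ are the eigenvalues of the trace with respect to $\nu$ of the Dirichlet integral $\calE$ on $H^1$ of the unit disc. On the circle, the Green function of $\calE_1$ satisfies \eqref{LOG} with $\kappa=1/\pi$.

Hence the number of Steklov eigenvalues below $\lambda$ is $O(\lambda)$ if and only if $\nu$ satisfies \eqref{crit}. If $\nu$ satisfies \eqref{frost} and has a local dimension $\alpha_\nu$ a.e., then
\[
  \sum_{0<\sigma_j\le\lambda}\frac1{\sigma_j}\sim\frac{\log\lambda}\pi\int\frac{d\nu}{\alpha_\nu}.
\]
Condition \eqref{frost} holds, for instance, if $\Omega$ is a quasidisc and $\mu$ is Ahlfors regular, because the Riemann map is then H\"older continuous. The constant equals the classical value $\mu(\partial\Omega)/\pi$ precisely when $\alpha_\nu=1$ a.e., and it is larger otherwise.
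\end{exa}

In the next example the logarithmic mean can be removed. The use of the renewal theorem follows \cite{KL,NS}; the new point is the value of the limit.

\begin{exa}
Let $\Omega$ and $\calE$ be as in Example \ref{plane}. Let $\Phi_1,\dots,\Phi_n$, $n\ge2$, be contracting similarities with ratios $\varrho_i$ and attractor $Y\subseteq\Omega$, such that the sets $\Phi_i(Y)$ are disjoint. Let $\mu=\sum_ip_i\,\mu\circ\Phi_i^{-1}$ be the self-similar probability measure with weights $p_i>0$. Suppose that the numbers $\log p_i$ do not all lie in a discrete subgroup of $\R$. We claim that
\[
  \lim_{\lambda\to\infty}\frac{N(\lambda)}\lambda=\frac1{2\pi}\,\frac{\sum_ip_i\log\varrho_i}{\sum_ip_i\log p_i}=:a_\mu.
\]

The measure $\mu$ satisfies \eqref{decay} and \eqref{frost}, and its local dimension is $1/(2\pi a_\mu)$ a.e. Hence $N(\lambda)=O(\lambda)$ and $S(\lambda)\sim a_\mu\log\lambda$.

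Let $n(s;K)$ be the number of singular values of $K$ larger than $s$. We decompose $L^2(\mu)$ according to the sets $\Phi_i(Y)$ and use the scaling of the logarithm. This shows that $K$ is unitarily equivalent to $\bigoplus_ip_iK+R$, where the blocks of $R$ have kernels which are smooth near $Y\times Y$. The singular values of $R$ decay faster than any power, so $n(\eta;R)=O(\eta^{-1/4})$. By Weyl's inequalities, for $\sigma>\eta$,
\[
  \sum_in\Bigl(\frac{\sigma+\eta}{p_i};K\Bigr)-n(\eta;R)\le n(\sigma;K)\le\sum_in\Bigl(\frac{\sigma-\eta}{p_i};K\Bigr)+n(\eta;R).
\]
Fix $b>1$ and put $f(s):=\int_s^{bs}n(\sigma;K)\,d\sigma$. Choosing $\eta=s^{3/2}$ and using $n(\sigma;K)=O(1/\sigma)$, we get
\[
  f(s)=\sum_ip_if(s/p_i)+O(s^{1/2})\qquad(s\downarrow0).
\]
The function $f$ is continuous and vanishes for large $s$. By the renewal theorem \cite[Chapter XI]{Fel}, applied in the variable $\log(1/s)$, $f(s)$ converges as $s\downarrow0$. Since
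\[
  \int_s^\infty n(\sigma;K)\,d\sigma=S(1/s)+O(1)\sim a_\mu\log(1/s),
\]
the limit is $a_\mu\log b$. As $b>1$ is arbitrary and $n(\cdot\,;K)$ is monotone, $s\,n(s;K)\to a_\mu$. This is the claim.
\end{exa}

In general $N(\lambda)/\lambda$ need not converge, even if $\mu$ is Ahlfors regular.

\begin{exa}
Let $\Omega$ be a disc containing $[0,1]^2$ and let $q$ be a positive integer. Starting from the unit square, we repeatedly divide each square into four quarters. For $q$ generations we keep all four, for the next $q$ generations only the lower two, and so on periodically. Let $\mu$ be the probability measure which gives the same mass $m_j$ to all squares kept in generation $j$. It is Ahlfors regular of dimension $3/2$.

For $x\in\supp\mu$ we have $\mu(B(x,2^{-j}))\asymp m_j$, and $m_j/4\le m_{j+1}\le m_j/2$. Hence \eqref{decay} holds and $r_{1/m_j}\asymp2^{-j}$, with constants independent of $q$. By Theorem \ref{log} and Remark \ref{eucl},
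\[
  S(1/m_j)=\frac{j\log2}{2\pi}+O(1)
\]
uniformly in $j$ and $q$. Over a block of $q$ generations, $\log(1/m_j)$ increases alternately by $q\log4$ and by $q\log2$. If $N(\lambda)/\lambda$ had a limit, then by \eqref{SN} this limit would be equal both to $\frac1{4\pi}+O(1/q)$ and to $\frac1{2\pi}+O(1/q)$. For large $q$ this is impossible.
\end{exa}

\begin{exa}
Let $\calE$ be the Dirichlet integral in $\R^d$, $d\ge3$. Green balls are Euclidean balls, and Theorem \ref{asymp}(a) characterizes, for every $\beta>1$, the finite measures with $N(\lambda)=O(\lambda^\beta)$.

As an illustration, let $d\mu=V\,dx$ with $0\le V\in L^1\cap L^{d/2}$, and let $V^*$ be the Hardy--Littlewood maximal function of $V$. If $U(x,\ell)$ has radius $r$, then $\ell\asymp r^{2-d}$ and $w(x,\ell)\le C_dr^2V^*(x)$. Hence $c_\tau\le C_d(V^*/\tau)^{d/2-1}$. H\"older's inequality and the maximal theorem give $L(\tau)\le C_d\tau^{1-d/2}\int V^{d/2}\,dx$. So Theorem \ref{asymp}(a) contains the Cwikel--Lieb--Rozenblum inequality $N(\lambda)\le C_d\lambda^{d/2}\int V^{d/2}\,dx$.
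\end{exa}

\end{document}
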